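# Transverse-field shift of the ferromagnetic boundary of the p-spin-interacting spin glass at finite p

Claude

*Autonomous unpublished manuscript*

**Abstract.** The p-spin glass with ferromagnetic bias $j_0$ and transverse field $\Gamma$ is studied at finite $p$, without replicas or the static approximation. For $p=\infty$ the boundary between its ferromagnetic and spin-glass phases is the flat wall $j_0=J\sqrt{\log2}$, which contains the Nishimori point. We prove that for every $p\ge3$, $T>0$ and $\Gamma>0$ the ferromagnetic transition is discontinuous and needs a bias strictly larger than that of the Nishimori point. We also determine the shape of the wall for large $p$. At every positive temperature in the spin-glass region,
$$j_0=J\sqrt{\log 2}\left[1+\frac{\Gamma^4}{8(\log2)^3J^4p^4}+o(p^{-4})\right].$$
Both free energies have corrections of order $1/p$, but these cancel on the boundary through order $p^{-3}$.

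**Keywords:** spin glass, p-spin interaction, transverse field, Nishimori point, phase boundary

## 1. Introduction

The p-spin glass is one of the few frustrated systems in which the competition between disorder and quantum fluctuations can be followed in detail. For $p\to\infty$ it becomes the random energy model [1], which Goldschmidt solved in a transverse field by the replica method [2]. Dobrosavljevic and Thirumalai computed $1/p$ corrections in the same framework [3]. Obuchi, Nishimori and Sherrington [4] added a ferromagnetic bias. They found two paramagnetic phases, a spin-glass (SG) phase and a ferromagnetic (F) phase, with an F–SG boundary independent of both $T$ and $\Gamma$.

Without bias, the infinite-$p$ solution is now rigorous. Manai and Warzel proved Goldschmidt's formula [5], and Kouraich, Manai and Warzel showed that it is the limit of the finite-$p$ free energies [6].

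For the biased model at finite $p$, most is known when $\Gamma=0$ [7]. The multicritical (Nishimori) point has been located rigorously [8]. Nishimori recently derived reentrance below this point by the replica method [9], and Pei gave a computer-assisted proof of reentrance between two temperatures [10]. For $\Gamma>0$, gauge inequalities exclude ferromagnetism at biases below the multicritical one [11]. They leave open whether the boundary actually moves. The question also arises for Sourlas codes [12], where a transverse field has been proposed as a substitute for thermal fluctuations in decoding [13].

Our aim is to show that the boundary moves for every $p\ge3$, and to find its displacement for large $p$. In §2 we state the results and prove the strict inequality. In §3 we compare the F and SG free energies to order $p^{-4}$. Section 4 concludes, and the appendices prove three lemmas.

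## 2. Ferromagnetic threshold at finite p

### 2.1 Model and results

We use units in which $J=\sqrt2$ and write $j$ for the bias. The Hamiltonian is
$$H=-U(\sigma^z)-jN\,m(\sigma^z)^p-\Gamma\sum_{i=1}^N\sigma_i^x ,$$
where $m(\tau)=N^{-1}\sum_i\tau_i$ for $\tau\in\{\pm1\}^N$. The random energy is
$$U(\tau)=\sqrt N\,G\cdot(\tau/\sqrt N)^{\otimes p},$$
with $G$ a tensor of independent standard Gaussians. Thus $\mathbb E\,U(\tau)U(\tau')=NR^p$, where $R=\tau\cdot\tau'/N$. Summing only over distinct indices, as in [4], changes the mean and covariance by $O(1)$. By Gaussian interpolation this does not affect the free energy per spin as $N\to\infty$.

Let $\beta=1/T$ and $b=\sqrt{2\log2}$. We work with minus the free energy per spin,
$$\phi_N(j)=N^{-1}T\,\mathbb E\log\mathrm{Tr}\,e^{-\beta H}.$$
This function is convex, and $\phi_N'=\mathbb E\langle m^p\rangle$. At $j=0$, gauge invariance makes the disorder-averaged distribution of $\sigma^z$ uniform. Hence $\phi_N$ is nondecreasing for $j\ge0$. Define
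$$j_F^-=\sup\{j\ge0:\phi_N(j)-\phi_N(0)\to0\},\qquad j_F^+=\sup\{j\ge0:\liminf_N[\phi_N(j)-\phi_N(0)]=0\}.$$
Below $j_F^-$ we have $\mathbb E\langle m^p\rangle\to0$. The two thresholds coincide whenever the thermodynamic limit exists, which we shall not need to assume.

The letters $g,g_i,g',g_i'$ denote independent standard Gaussians. Put
$$\Phi(j,x)=\psi(pj^2x^{p-1})-\tfrac12(p-1)j^2x^p,\qquad\psi(\gamma)=\mathbb E\log\cosh(\gamma+\sqrt\gamma\,g)-\gamma/2 .$$
The multicritical bias $j_*>0$ is the largest $j$ such that $\Phi(j,x)\le0$ for all $x\in[0,1]$. It is the threshold for ferromagnetism on the Nishimori line $\Gamma=0$, $\beta=j$ [8].

**Theorem 1.** *For all $p\ge3$, $T>0$ and $\Gamma>0$, we have $j_F^->j_*$. Moreover, for $j>j_F^+$,*
$$\liminf_N\mathbb E\langle m^p\rangle\ge(T/2j)^{p/(p-2)} .$$

We write $o_N(1)$ and $o(N)$ for errors as $N\to\infty$ at fixed $p$. This limit always precedes $p\to\infty$.

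**Theorem 2.** *Fix $T>0$ and $\Gamma>0$, and let $p\to\infty$.*

*(i) For any $\Lambda$, uniformly in $j\in[1.1,\Lambda]$,*
$$\phi_N(j)=\max\Big\{\phi_N(0),\ j+\frac{\Gamma^2}{2pj}+O(p^{-2})\Big\}+o_N(1).$$

*(ii) If $\beta>b$ and $T\log(2\cosh\beta\Gamma)<b$, then*
$$j_F^\pm=b+\frac{\Gamma^4}{4b^5p^4}+o(p^{-4}).$$

The two conditions in (ii) describe the SG region of the infinite-$p$ model. Restoring $J$ gives the formula in the abstract. Since $b=1.1774\ldots$, the range in (i) includes the onset of the F phase.

### 2.2 Restricted free energies

For a potential $W(\tau)$ and a set $\Omega$ of configurations, restrict the matrix $W+\Gamma\sum_i\sigma_i^x$ to $\Omega$ and define
$$Y_\Omega[W]=T\log\mathrm{Tr}\exp\beta\Big(W+\Gamma\sum_i\sigma^x_i\Big)_\Omega .$$
We omit $\Omega$ when it is the whole cube. The function $Y_\Omega$ is convex in $W$. The imaginary-time path integral has positive weights, so $Y_\Omega$ increases with $W$ and with $\Omega$. It is therefore 1-Lipschitz in $W$ for the maximum norm. If $W$ is Gaussian with variances at most $N$, Gaussian concentration [14] gives
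$$\mathbb P\{|Y_\Omega-\mathbb EY_\Omega|\ge Nt\}\le2e^{-Nt^2/2}.\tag{1}$$

Distances are Hamming distances divided by $N$. If $\Omega$ lies in a ball of radius $r$, then
$$Y_\Omega[W]\le\max_\Omega W+C_0N\sqrt r,\qquad C_0=2(\Gamma+T).\tag{2}$$
Indeed, the part of $\sum_i\sigma_i^x$ that moves toward the centre has at most $Nr$ entries per column and $N$ per row, so its norm is at most $N\sqrt r$. The entropy is bounded through the binary entropy $S(r)\le r\log(e/r)\le2\sqrt r$.

We also use the standard IMS localization. Suppose $\sum_k\chi_k^2=1$ on $\Omega$, each $\chi_k$ vanishes outside $\Omega_k\subset\Omega$, and $\sum_k(\chi_k(\tau)-\chi_k(\tau'))^2=o_N(1)$ uniformly over neighbours $\tau,\tau'$. Then
$$e^{\beta Y_\Omega}\le e^{o(N)}\sum_ke^{\beta Y_{\Omega_k}}.\tag{3}$$
To see this, compress the direct sum of the restricted matrices by the isometry $f\mapsto(\chi_kf)_k$. The result differs from the matrix on $\Omega$ by $o(N)$ in norm, and the min–max principle gives (3).

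In particular, (3) applies to a cover by $O(\sqrt N)$ overlapping *bands* $m=x+O(N^{-1/2})$, with $x\in[-1,1]$. Let $G_N(x)=N^{-1}\mathbb EY_\Omega[U]$ for the band $\Omega$ at $x$. Then
$$\phi_N(j)=\max_x[G_N(x)+jx^p]+o_N(1),\qquad G_N(x)\le\phi_N(0)-\tfrac12Tx^2+o_N(1).\tag{4}$$
The first relation follows from (1) and (3). For the second, use $e^{\beta Y_\Omega}\le e^{\beta Y}\langle1_\Omega\rangle$, Jensen's inequality and the gauge identity $\mathbb E\langle1_\Omega\rangle=2^{-N}|\Omega|$.

By (4), a band can exceed $\phi_N(0)$ in the limit only if $jx^p>Tx^2/2$. Using spin reversal when $p$ is even, we need only consider
$$x\ge m_0:=(T/2j)^{1/(p-2)}.\tag{5}$$
For $j_F^+<j'<j$, take the maximizing band $x$ at $j'$. It gives $\phi_N(j)-\phi_N(j')\ge(j-j')x^p-o_N(1)$. Convexity and (5) now prove the second assertion of Theorem 1.

### 2.3 Local fields

Write $\tau=m\mathbf 1+\tau^\perp$, where $\mathbf 1$ is the all-up configuration. Separating the terms of degree zero and one in $\tau^\perp$ gives
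$$U(\tau)=N\bar z\,m^p+\sqrt p\,m^{p-1}\sum_i(z_i-\bar z)\tau_i+V(\tau).\tag{6}$$
Here the $z_i$ are independent standard Gaussians with average $\bar z$ (see Appendix B). The field $V$ is independent of $z$, and
$$\mathbb EV(\tau)V(\tau')=N\xi(R,mm'),\qquad\xi(R,y)=R^p-y^p-py^{p-1}(R-y).$$
Put $n_i=(1-\tau_i)/2$ and $d=(1-m)/2$. Then
$$R-mm'=4(n\cdot n'/N-dd'),\qquad|\xi|\le\tfrac12p^2(R-mm')^2,\qquad\mathrm{Var}\,V\le8Np^2d^2.\tag{7}$$

Adding the bias amounts to replacing $z_i$ by $z_i+j$. The gauge transform $U^\sigma(\tau)=U(\sigma\tau)$ has the same law as $U$ and the same value of $Y$. We denote its components by $z^\sigma$ and $V^\sigma$.

The first two lemmas describe a spin in a strong, fluctuating field. They are proved in Appendix A.

**Lemma 1.** *Let $H=H'-(h+D)\sigma_i^z-\Gamma\sigma_i^x$, where $h\ge1$ is a number and $H',D$ are self-adjoint operators on the other spins. Let $\tilde n_i$ project on the upper level of $-h\sigma_i^z-\Gamma\sigma_i^x$. Then, with $C=C(T,\Gamma)$,*
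$$\langle\tilde n_i\rangle\le C\,\frac{1+\langle D^4\rangle}{h^4},\qquad\Big|\langle n_i\rangle-\frac{\Gamma^2}{4h^2}\Big|\le C\,\frac{1+\langle D^4\rangle}{h^3},\qquad n_i\le2\tilde n_i+\frac{C}{h^2}.$$

For a potential $X$, let $D_iX$ be half the difference of its values at $\tau_i=1$ and $\tau_i=-1$.

**Lemma 2.** *Let $W=W_0+X$, with $W_0$ deterministic and $X$ centred Gaussian. Suppose $|\mathbb E\,D_iX(\tau)X(\tau')|\le C_1$ for all $\tau,\tau'$. Let $\mathbb E_t$ be the disorder average reweighted by $e^{tY[W]}$. Then $\mathbb E_t\langle(D_iX)^8\rangle\le C(C_1,T,t_0)$ for $0\le t\le t_0$.*

The third lemma compares the unbiased model with one in which the local fields have a prescribed law. Let $v$ be smooth, with $|v'|\le1/2$ and $\mathbb Ev(g)=0$. Let $\mathbb P_{u,v}$ be the law of (6) when $z_i=u+g_i+v(g_i)$, and put $\phi_N^{u,v}=N^{-1}\mathbb E_{u,v}Y[U]$. The relative entropy of $g+v(g)$ with respect to $g$ is
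$$\kappa=\mathbb E\big[v^2/2+v'-\log(1+v')\big].$$

**Lemma 3.** *Let $u>0$ and $0<q<1$. Suppose that for every sequence $\epsilon_N\to0$, with $\mathbb P_{u,v}$-probability tending to one,*
$$\#\{\tau:|m|>q,\ U(\tau)\ge N(u-\epsilon_N)\}\le e^{N(\log2-u^2/2-\kappa)}.\tag{8}$$
*Then $\phi_N(0)\ge\phi_N^{u,v}-\sqrt{2\eta}-o_N(1)$, where*
$$\eta=\max_{0\le R\le q}\big(2u^2R^p+4\kappa pR^{p-2}-R^2/2\big).$$

The proof, in Appendix B, follows the familiar strategy of combining planting, a second moment and concentration [15].

### 2.4 Strict displacement from the Nishimori point

A classical spin in a large field $h$ is reversed with exponentially small probability. A quantum spin is reversed with probability about $\Gamma^2/4h^2$. Redistributing the large local fields therefore changes the quantum free energy much more than it changes the classical count (8).

Choose smooth $v_\pm\ge0$ with $\mathbb Ev_\pm(g)=1$, where $v_-$ is supported in $[K,K+1]$ and $v_+$ in $[2K,2K+1]$. Set
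$$v=\delta(v_+-v_-),\qquad\epsilon=\frac{\Gamma^2\delta}{16\sqrt p\,K^2},\qquad u=j_*-\epsilon,\qquad j=j_*+\epsilon .$$
We take $K$ large and then $\delta$ small. In particular $|v|\le1$, $\epsilon\le j_*/2$ and $\kappa=O_K(\delta^2)$. Fix $q\in(0,1)$ with $2j_*^2q^{p-2}\le1/4$, so that $\eta\le16p^2\kappa^2$. In this subsection, the constants $c,C>0$ depend only on $p,T,\Gamma$.

*Verification of (8).* For a fixed value $m$ with $x=|m|>q$, let
$$F_m=N^{-1}\mathbb E_{u,v}\log\sum_{m(\tau)=m}2^{-N}e^{uU(\tau)-Nu^2/2}.$$
We bound $F_m$ by Guerra's interpolation at fixed magnetization [16]. Replace $V$ by $\sqrt t\,V+\sqrt{1-t}\,a'\sum_ig_i'\tau_i$, with $a'^2=p(x^{p-1}-x^{2p-2})$. The derivative in $t$ is
$$\tfrac12u^2[\Delta(1)-\mathbb E\langle\Delta(R)\rangle],\qquad\Delta(R)=R^p-x^p-px^{p-1}(R-x),$$
where the brackets refer to two replicas of this classical system.

We have $\Delta(R)\ge0$ for $R\ge0$. Negative overlaps are removed by Talagrand's positivity principle [17]. It states that, for any $\epsilon'>0$, an independent random perturbation of size $O(\sqrt N)$ makes the averaged probability of $R\le-\epsilon'$ at most $\epsilon'$, uniformly in the underlying measure. The derivative may therefore be bounded by $u^2\Delta(1)/2+o_N(1)$.

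Let $\gamma=pu^2x^{p-1}$ and $a=u\sqrt p\,m^{p-1}$. At $t=0$, replace $\bar z$ by $u$ and release the constraint on $m$ with the multiplier $\gamma\,\mathrm{sgn}\,m$. This gives
$$F_m\le u^2x^p+\tfrac12u^2[\Delta(1)-1]-\gamma x+\mathbb E\log\cosh\big(\gamma\,\mathrm{sgn}\,m+a[g+v(g)]+ua'g'\big)+o_N(1).$$
Since $a^2+u^2a'^2=\gamma$, the right side at $v=0$ is $\Phi(u,x)+o_N(1)$.

To estimate the effect of $v$, subtract $|a|\,\mathbb Ev=0$ and use $1-\tanh y\le2e^{-2y}$. As $|a|\ge c$, and $g\ge K$ on the support of $v$, the effect is at most $C\delta e^{-cK}$.

Now put $x'=x(u/j_*)^{2/(p-1)}$, so that $(j_*,x')$ and $(u,x)$ give the same $\gamma$. Then
$$\Phi(u,x)=\Phi(j_*,x')-\frac{p-1}{2p}\gamma(x-x')\le-c\epsilon .$$
For $K$ large and $\delta$ small, it follows that
$$\limsup_N\max_{|m|>q}F_m\le-c\epsilon+C\delta e^{-cK}<-\kappa .$$
Each configuration counted in (8) has $e^{uU}\ge e^{Nu^2-o(N)}$. Gaussian concentration for the at most $N+1$ values of $m$ thus proves (8).

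*Gain in the quantum free energy.* Suppose that $\phi_N(j)-\phi_N(0)$ stays bounded away from zero along a subsequence, and work along it. Let $x\ge m_0$ be a maximizer in (4). With $U$ given by (6), define
$$\mathcal Y(z)=Y[U-N|m-x|],$$
and take thermal averages in this system at $z_i=j+g_i$.

Restriction to the band at $x$ gives $\mathbb E\mathcal Y/N\ge\phi_N(j)-o_N(1)$. Convexity gives $\phi_N(j)\ge\mathbb E\mathcal Y/N+\mathbb E\langle|m-x|\rangle$. Hence $\mathbb E\langle|m-x|\rangle\to0$.

The function $\mathcal Y$ is convex in $z$, with $\partial_i\mathcal Y=\langle m^p+\sqrt p\,m^{p-1}(\tau_i-m)\rangle$. Shift each $z_i$ by $v(g_i)-2\epsilon$ and use $\mathbb Ev=0$. We obtain
$$\phi_N^{u,v}\ge\phi_N(j)-2\epsilon-2\sqrt p\,x^{p-1}\,\mathbb E[v(g_1)\langle n_1\rangle]-o_N(1).\tag{9}$$

Apply Lemma 1 with $h=\sqrt p\,x^{p-1}z_1$. By (6), the remaining field on spin 1 satisfies
$$|D|\le|D_1V|+C\Big(1+N^{-1}\sum_k|z_k|+|z_1||m-x|\Big).$$
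Lemma 2, applied at fixed $z$, then gives $\mathbb E[v_\pm(g_1)\langle D^4\rangle]\le C+o_N(1)$. Consequently,
$$-\mathbb E[v(g_1)\langle n_1\rangle]=\delta\left[\frac{3\Gamma^2}{16p\,x^{2p-2}K^2}+O(K^{-3})\right]+o_N(1).$$
For large $K$, (9) becomes $\phi_N^{u,v}\ge\phi_N(j)+2\epsilon-o_N(1)$. Lemma 3 now yields
$$\phi_N(0)\ge\phi_N(j)+2\epsilon-O_K(\delta^2)-o_N(1).$$
For small $\delta$ this contradicts $\phi_N(j)\ge\phi_N(0)$. Thus $j_F^-\ge j_*+\epsilon$, and Theorem 1 is proved.

## 3. Shape of the boundary for large p

In this section constants are independent of $p$ and $N$. We shall often use the following bounds, valid for fixed $L$ and large $p$:
$$cpd\le1-m^p\le2pd\quad(d\le L/p),\qquad S(d)\le3d\log p\quad(d\ge p^{-2}).\tag{10}$$

### 3.1 Free energy near one configuration

Let $A\ge1$ be a large constant and let $B=\{d\le2A/p^2\}$. Let $\chi(d)$ equal 1 on $B$, vanish for $d\ge3A/p^2$, and be linear in between. For real $\zeta$, let $\hat\zeta$ be the nearest point of $[-\sqrt p,\sqrt p]$.

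We may assume $\Lambda\ge1.2$. For $u\in[1.1,\Lambda]$, define on the whole cube
$$W=Nu-2\sum_ih_in_i+\chi(d)Q,\qquad h_i=pu+\sqrt p\,\hat\zeta_i\ge p/10,$$
$$Q=Nu(m^p-1+2pd)+2\sqrt p\,(1-m^{p-1})\sum_i\hat\zeta_in_i+V.$$
On $B$, this is the potential (6) with $\bar z$ replaced by $u$ and $z_i-\bar z$ by $\hat\zeta_i$. Let
$$e_N(u)=N^{-1}\mathbb EY[W],$$
where the $\zeta_i$ are independent standard Gaussians. Both phases will be expressed through this one function, so we never need to expand it to order $p^{-4}$.

Fix $\zeta$. The first two terms of $\chi Q$ are $O(Np^{-2})$ and change by $O(1)$ under a spin flip. On the support of $\chi$ we have $R-mm'=O(p^{-2})$. There $\xi=O(p^{-2})$ and its first derivatives are $O(1)$, while $\chi'=O(p^2)$. Thus Lemma 2 applies to $X=\chi V$ with $C_1=O(1)$. For bounded $t\ge0$, Lemma 1 gives, uniformly in $\zeta$,
$$\mathbb E_t\langle\tilde n_i\rangle^2=O(p^{-8}),\qquad\mathbb E_t\Big(\langle n_i\rangle-\frac{\Gamma^2}{4h_i^2}\Big)^2=O(p^{-6}).\tag{11}$$
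Since $\chi(1-m^{p-1})=O(1/p)$, it follows that
$$\frac{\partial Y[W]}{\partial\hat\zeta_i}=-\frac{\sqrt p\,\Gamma^2}{2h_i^2}+r_i,\qquad\mathbb E_tr_i^2=O(p^{-5}).\tag{12}$$

Let $\nabla_V$ be the gradient in the standard Gaussians that generate $V$. Then $|\nabla_VY|^2$ is the average of the covariance of $\chi V$ over two independent thermal samples. Lemma 1 gives $\langle n_in_k\rangle\le2\langle\tilde n_i\rangle+Cp^{-2}\langle n_k\rangle$ for $i\ne k$. By (7) and (11),
$$\mathbb E_t|\nabla_VY|^2\le8Np^2\Big[N^{-2}\sum_{i,k}\mathbb E_t\langle n_in_k\rangle^2+Cp^{-8}\Big]=O(Np^{-6}).\tag{13}$$

We also have
$$e_N(u)\ge u,\qquad e_N'(u)=1+O(p^{-1}),\qquad e_N(u)=u+\frac{\Gamma^2}{2pu}+O(p^{-2}).\tag{14}$$
The first relation holds because $W(\mathbf 1)=Nu$, and the second follows from (11). The third is immediate for the independent spins obtained by dropping $\chi Q$. Restoring the first two terms of $\chi Q$ changes $Y$ by $O(Np^{-2})$. By Jensen's inequality in the path integral, restoring $\chi V$ raises $\mathbb EY$ by an amount between 0 and $\frac\beta2\max\mathrm{Var}(\chi V)=O(Np^{-2})$.

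Finally, let $z_i=u+\zeta_i$ with $\zeta_i=(1+\delta)g_i$ and $0\le\delta\le1/3$. We claim that
$$\mathbb EY_B[U]=\mathbb EY[W]+O(Ne^{-cp})+o(N).\tag{15}$$
The expected maximum of $|U-W|$ on $B$ is $O(Ne^{-cp})+o(N)$, so it suffices to compare $Y[W]$ with $Y_B[W]$. The Gaussian maximal inequality gives $\mathbb E\max|\chi Q|=O(Np^{-3/2})$. By (2), a band at $d\ge A/p^2$ has mean value per spin at most
$$u-pd/5+C_0\sqrt d+O(p^{-3/2}).$$
For $\sqrt A\ge10C_0$ and large $p$, this is less than $u$. The other bands lie in $B$, and $Y_B[W]\ge Nu$. Equations (1) and (3) prove the claim.

### 3.2 Free energy in the ferromagnetic phase

By (5), only bands with $d\le L/p$ can exceed $\phi_N(0)$, for some $L=L(T,\Lambda)$. Consider such a band with $d\ge A/p^2$. Apply the Gaussian maximal inequality to $U(\tau)-U(\mathbf 1)$, whose variance is $2N(1-m^p)$. With (2) and (10), this gives
$$G_N(x)+jx^p\le j-cpd+5d\sqrt{p\log p}+C_0\sqrt d+o_N(1).$$
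For large $A$ and $p$, the right side is less than $j$.

The remaining bands lie in $B$, whose value per spin is at least $j$. Using (15) with $\delta=0$, we conclude that
$$\phi_N(j)=\max\{\phi_N(0),\ e_N(j)+O(e^{-cp})\}+o_N(1).\tag{16}$$
Together with (14), this proves Theorem 2(i).

### 3.3 Lower bound in the spin-glass phase

We apply Lemma 3 with
$$v(g)=\delta g,\qquad\delta=\frac{\Gamma^2}{2b^2p^2},\qquad u^2=b^2-2\kappa-2p^{-5},\qquad q=1-3/p.$$
Here $\kappa=\delta^2+O(\delta^3)$. For large $p$ we have $(2u^2+4\kappa p)q^{p-4}<1/2$, so $\eta=0$.

To check (8), we may assume $\bar z=u+o_N(1)$. Under $\mathbb P_{u,v}$, the variable $U(\tau)-N\bar zm^p$ is a centred Gaussian with variance at most $4N(1-m^p)$. Thus $\tau$ is counted with probability at most $\exp[-Nu^2(1-m^p)/8+o(N)]$. Write $d'=(1-|m|)/2\le3/(2p)$. The exponential rate of the expected count is at most
$$\max_{d'}[S(d')-cpd']\le e^{-cp}.$$
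This is smaller than $\log2-u^2/2-\kappa=p^{-5}$, so (8) holds.

Since $Y[W]$ is convex in $\hat\zeta$, equation (12) bounds from below the gain from replacing $g_i$ by $(1+\delta)g_i$. Per spin, the gain is at least
$$\delta\,\mathbb E\left[-\frac{\sqrt p\,\Gamma^2g}{2(pu+\sqrt p\,\hat g)^2}\right]-O(\delta p^{-5/2})=\frac{\delta\Gamma^2}{p^2u^3}-O(p^{-9/2}).$$
By (14), $e_N(u)=e_N(b)-\delta^2/b+O(p^{-5})$. Lemma 3 and (15) therefore give
$$\phi_N(0)\ge e_N(b)+\frac{\Gamma^4}{4b^5p^4}-O(p^{-9/2})-o_N(1).\tag{17}$$

### 3.4 Upper bound in the spin-glass phase

Assume the conditions of Theorem 2(ii). Fix $s\in(b,\beta)$ with $s^2/b\le1.2$. We divide the cube into pieces and use (3) in the form
$$e^{sY[U]}\le e^{o(N)}\sum_ke^{sY_{\Omega_k}[U]},\tag{18}$$
which is valid because $s<\beta$.

*Clusters.* This step adapts the construction of [6]. Let $\epsilon=b-T\log(2\cosh\beta\Gamma)>0$ and $\mathcal H=\{U>\epsilon N\}$. A *cluster* is a connected component of the set of configurations at distance less than $1/p$ from $\mathcal H$.

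Fix an integer $k>4/\epsilon^2$. A cluster of diameter greater than $8k/p$ contains points $\sigma^0,\dots,\sigma^{k-1}\in\mathcal H$ with
$$|\mathrm{dist}(\sigma^l,\sigma^0)-4l/p|\le1/p+1/N.$$
Their mutual distances lie between $|l-l'|/p$ and $8k/p$, so $\mathrm{Var}\sum_lU(\sigma^l)\le2Nk$. The probability that such points exist is at most
$$\exp N[\log2+kS(4k/p)-k\epsilon^2/4],$$
which tends to zero when $p$ is large. We may thus assume that all clusters have diameter at most $8k/p$.

Put $\vartheta=\frac\pi2\min\{1,p\,\mathrm{dist}(\cdot,\mathcal H)\}$. The function $\sin\vartheta$ and the restrictions of $\cos\vartheta$ to the clusters satisfy the assumptions of (3). The resulting pieces are the clusters and the complement of $\mathcal H$. The latter has $Y\le Nb$ by the choice of $\epsilon$.

The *centre* of a cluster is the point $\sigma$ at which $U$ is largest. It belongs to $\mathcal H$, so all its neighbours lie in the cluster.

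*Uniform bounds.* Put
$$u_\sigma=U(\sigma)/N,\qquad w_\sigma=b^2+4N^{-1}\log N-u_\sigma^2 .$$
Let $X$ be either $U^\sigma(\tau)-Nu_\sigma m^p$ or $V^\sigma(\tau)$. Both are independent of $u_\sigma$, so $Nu_\sigma^2+X^2/\mathrm{Var}X$ exceeds $y$ with probability $e^{-y/2}$. By a union bound, with probability tending to one,
$$w_\sigma\ge0,\qquad X^2\le N\,\mathrm{Var}X\,[w_\sigma+2S(d)]\tag{19}$$
for all $\sigma$ and all $\tau$ with $d\le1/2$.

*Negligible pieces.* Set $\theta=(s-b)/(4sb)$. If a centre has $u_\sigma\le b-10^{-5}$, then for large $p$ equation (2) bounds its whole cluster by
$$Y\le N(u_\sigma+\theta w_\sigma)+o(N).\tag{20}$$

Divide every other cluster into bands around its centre. On a band with $d\ge A/p^2$, equations (19) and (10) give
$$U^\sigma/N\le u_\sigma-\tfrac12(1-m^p)+w_\sigma+2S(d)\le u_\sigma+w_\sigma-cpd .$$
We also have $U^\sigma/N\le u_\sigma$ on the cluster. Hence $U^\sigma/N\le u_\sigma+\theta(w_\sigma-cpd)$. Take $A$ so large that $C_0\sqrt d\le\theta cpd$ for $d\ge A/p^2$. Then these bands also satisfy (20).

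For the pieces satisfying (20), sum the bound over all $\sigma$ with $u_\sigma,w_\sigma\ge0$. Their expected contribution to (18) has exponential rate at most
$$\max_{0\le u\le b}\big[(\tfrac12+s\theta)(b^2-u^2)+su\big]=sb\le s\,e_N(b).$$

*Central pieces.* It remains to bound $Y_B[U^\sigma]$ for centres with $u=u_\sigma>b-10^{-5}$. Let $\zeta_i=z_i^\sigma-u$. Flipping one spin of $\sigma$ cannot increase $U$. By (6), (7) and (19), this implies
$$-\zeta_i\le\sqrt p\,(u+\sqrt{2w_\sigma})+o_N(1)\le1.2\sqrt p .$$
Consequently $U^\sigma\le W+\sum_i\omega(\zeta_i)$ on $B$, where
$$\omega(\zeta)=\min\{0.4p,\ 2\sqrt p\,(-\zeta-\sqrt p)_+\}.$$
Since $\sum_i\zeta_i=0$, we may write
$$Y_B[U^\sigma]\le\Xi:=Y_1+\sum_iy(\zeta_i),$$
$$Y_1=Y[W]-\sum_i\frac{\Gamma^2}{2h_i},\qquad y(\zeta)=\frac{\Gamma^2}{2(pu+\sqrt p\,\hat\zeta)}+\frac{\Gamma^2\zeta}{2p^{3/2}u^2}+\omega(\zeta).$$

We now drop the condition that $\sigma$ is a centre and estimate $\mathbb Ee^{s\Xi}$ at fixed $u$. Adding one independent variable $g/\sqrt N$ to all the $\zeta_i$ makes them independent standard Gaussians. For $|g|\le1$ this changes $\Xi$ by $o(N)$. We may therefore take the $\zeta_i$ independent, at the cost of a factor $e^{o(N)}$. Then $\mathbb E\Xi=N[e_N(u)+O(e^{-cp})]$.

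At fixed $\zeta$, reweighting by $e^{tY_1}$ is the same as reweighting by $e^{tY[W]}$. Equations (12) and (13) thus give, for bounded $t\ge0$,
$$\mathbb E\big[|\nabla Y_1|^2e^{tY_1}\big]\le CNp^{-5}\,\mathbb Ee^{tY_1}.$$
The Gaussian logarithmic Sobolev inequality [14] turns this into $\frac{d}{dt}(t^{-1}\log\mathbb Ee^{tY_1})\le CNp^{-5}$. Integration gives
$$\log\mathbb Ee^{t(Y_1-\mathbb EY_1)}=O(Np^{-5}).\tag{21}$$

For the independent terms, we expand
$$y(\zeta)=\frac{\Gamma^2}{2pu}+\frac{\Gamma^2\zeta^2}{2p^2u^3}+O(|\zeta|^3p^{-5/2})+\omega(\zeta).$$
Also $|y-\omega|\le C(1+|\zeta|)/p$. For $0\le t\le1.2$, the region $|\zeta|>\sqrt p$ contributes $O(e^{-cp})$ to $\mathbb Ee^{ty}$, because $0.4t<1/2$. Therefore
$$\log\mathbb Ee^{t(y-\mathbb Ey)}=\frac{t^2\Gamma^4}{4p^4u^6}+o(p^{-4}).\tag{22}$$

Combine (21) and (22) by Hölder's inequality, with exponent $s/b$ on the sum of the $y(\zeta_i)$. Then sum over $\sigma$ and integrate over $u_\sigma$. The expected contribution of the central pieces to (18) has rate at most
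$$\max_{b-10^{-5}\le u\le b}\left[\frac{b^2-u^2}{2}+s\,e_N(u)+\frac{s^3\Gamma^4}{4bp^4u^6}\right]+o(p^{-4}).$$
By (14) and $s>b$, the bracket increases with $u$ when $p$ is large. Markov's inequality and (1) now give
$$\phi_N(0)\le e_N(b)+\frac{s^2}{b^2}\,\frac{\Gamma^4}{4b^5p^4}+o(p^{-4})+o_N(1).\tag{23}$$

Insert (17) and (23) into (16), and use $e_N(j)-e_N(b)=(j-b)(1+O(1/p))$. We obtain
$$\frac{\Gamma^4}{4b^5}\le\liminf_{p\to\infty}p^4(j_F^--b)\le\limsup_{p\to\infty}p^4(j_F^+-b)\le\frac{s^2}{b^2}\,\frac{\Gamma^4}{4b^5}.$$
The thresholds do not depend on $s$ or $A$. Letting $s\downarrow b$ proves Theorem 2(ii).

### 3.5 Remarks

The exponent 4 has a simple origin. The F state must accept a typical distribution of local fields, whereas the SG phase can select among exponentially many configurations. Broadening the distribution by a factor $1+\delta$ costs $\delta^2/b$ in classical energy and gains $\delta\Gamma^2/(p^2b^3)$ in quantum energy. The optimum is $\Gamma^4/(4b^5p^4)$. The idea that a transverse field reorders classical minima according to their local environment is known from quantum annealing [18].

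Theorem 2(i) also proves the four-phase formula of [4] for $T>0$. By [6], as $N\to\infty$ and then $p\to\infty$, $\phi_N(0)$ tends to $\max\{\phi_{\rm REM},T\log(2\cosh\beta\Gamma)\}$. Here $\phi_{\rm REM}=T\log2+\beta/2$ for $\beta\le b$, and $\phi_{\rm REM}=b$ otherwise. Hence $\phi_N(j)$ tends to
$$\max\{\phi_{\rm REM},\ T\log(2\cosh\beta\Gamma),\ j\}.$$
The case $0\le j<1.1$ follows by monotonicity, since $\phi_{\rm REM}\ge b$.

Reference [4] reported no $1/p$ correction to the F free energy. Theorem 2(i) shows that there is one, equal to $-\Gamma^2/(2pj_0)$. By (14), (17) and (23), the SG free energy has the same correction with $j_0$ replaced by $J\sqrt{\log2}$, in agreement with the prediction recorded in [6].

## 4. Conclusion

We have shown that the F–SG boundary at the multicritical bias does not survive at any finite $p\ge3$ once a transverse field is applied. At every $T>0$ and $\Gamma>0$, ferromagnetism needs a strictly larger bias. For Sourlas codes, this means that the transverse-field Gibbs state stays unmagnetized in a range of noise levels where the Bayes-optimal decoder already recovers part of the message. For large $p$ the boundary is quartic in $\Gamma/p$, with an explicit coefficient that does not depend on temperature.

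Our proofs require $T>0$, through (4) and Lemma 2. The ground-state boundary and the finite-$p$ corrections to the paramagnetic boundaries are not treated here.

## Appendix A: Proofs of Lemmas 1 and 2

*Lemma 1.* Put $E=\sqrt{h^2+\Gamma^2}$, $\cos\vartheta=h/E$ and $\sin\vartheta=\Gamma/E$. Let $a$ be the lowering operator of the two-level system, with its phase chosen so that
$$\tilde n_i=a^\dagger a,\qquad\sigma_i^z=\cos\vartheta\,(1-2\tilde n_i)+\sin\vartheta\,(a+a^\dagger).$$
A direct calculation gives
$$a^\dagger[H,a]=-2E\tilde n_i-2\cos\vartheta\,D\tilde n_i+\sin\vartheta\,a^\dagger D .$$
Every Gibbs state obeys the energy–entropy inequality [19]
$$\beta\langle a^\dagger[H,a]\rangle\ge\langle a^\dagger a\rangle\log\frac{\langle a^\dagger a\rangle}{\langle aa^\dagger\rangle}.$$

Write $x=\langle\tilde n_i\rangle$. If $x\le e^{-\beta E}$, the first bound of the lemma holds. Otherwise the right side above is at least $-\beta Ex$, and the Cauchy–Schwarz inequality gives
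$$Ex\le2\langle|D|\tilde n_i\rangle+(\Gamma/E)\sqrt{x\langle D^2\rangle}.$$
Use $2|D|\le E/2+128D^4/E^3$, and bound the last term by $Ex/4+\Gamma^2\langle D^2\rangle/E^3$. This yields
$$x\le\big(512\langle D^4\rangle+4\Gamma^2\langle D^2\rangle\big)/E^4,$$
which proves the first bound.

The second bound follows from
$$|\langle n_i\rangle-\sin^2(\vartheta/2)|\le x+\sin\vartheta\sqrt x,\qquad\sin^2(\vartheta/2)=\frac{\Gamma^2}{4h^2}+O(h^{-4}).$$
The third follows by squaring $\|n_if\|\le\|\tilde n_if\|+\sin(\vartheta/2)\|f\|$, which holds for every vector $f$.

*Lemma 2.* Let $\mu(\tau)$ be the diagonal of the Gibbs density matrix. By positivity of the path integral, a change of $W$ of maximum norm $\epsilon$ changes $\log\mu(\tau)$ by at most $2\beta\epsilon$. It changes $Y$ by at most $\epsilon$.

Put $M_k=\mathbb E_t\sum_\tau\mu(\tau)|D_iX(\tau)|^k$, and note that $\mathrm{Var}\,D_iX\le C_1$. Gaussian integration by parts in one factor $D_iX(\tau)$ gives
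$$M_8\le7C_1M_6+(2\beta+t)C_1M_7 .$$
Since $M_k\le M_8^{k/8}$ for $k\le 8$, the claim follows.

## Appendix B: Proof of Lemma 3

Let $\ell$ be the logarithm of the density of $u+g+v(g)$ relative to $u+g$. Define
$$\mathcal B=\Big\{z:\ |\bar z-u|\le\epsilon_N,\ \Big|N^{-1}\sum_i\ell(z_i)-\kappa\Big|\le\epsilon_N\Big\}.$$
Let $\mathcal A$ be the event that $z\in\mathcal B$, that $Y[U]\ge N(\phi_N^{u,v}-\epsilon_N)$, and that (8) holds. By the law of large numbers and Gaussian concentration, $\mathbb P_{u,v}(\mathcal A)\to1$ if $\epsilon_N\to0$ slowly enough.

On $\mathcal B$ we have $d\mathbb P_{u,v}/d\mathbb P=e^{N(u^2/2+\kappa)+o(N)}$. In the unbiased model, the number $\mathcal N=\#\{\sigma:U^\sigma\in\mathcal A\}$ therefore satisfies
$$\mathbb E\mathcal N=e^{N(\log2-u^2/2-\kappa)+o(N)}.$$
By (8), pairs with overlap $|R|>q$ contribute at most $(\mathbb E\mathcal N)^2e^{o(N)}$ to $\mathbb E\mathcal N^2$.

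For the other pairs we need the joint law of $z^\sigma$ and $z^{\sigma'}$. Let $e=\sigma/\sqrt N$. Define an isometry $I_\sigma$ from vectors to tensors by
$$I_\sigma f=p^{-1/2}\sum_{k=1}^pe^{\otimes(k-1)}\otimes Mf\otimes e^{\otimes(p-k)},$$
where $M$ fixes $e^\perp$ and multiplies $e$ by $p^{-1/2}$. The vector in (6) is $z_i^\sigma=\sigma_i(I_\sigma^*G)_i$. We have
$$I_\sigma f\cdot I_{\sigma'}f'=R^{p-1}Mf\cdot M'f'+(p-1)R^{p-2}(Mf\cdot e')(e\cdot M'f').$$
Thus the cross-covariance of $z^\sigma$ and $z^{\sigma'}$ has norm at most $\rho=p|R|^{p-2}$. Also $|I_\sigma^*e'^{\otimes p}|^2\le pR^{2p-2}$.

Let $\tilde{\mathbb P}$ be the law obtained by adding $u\sqrt N(e^{\otimes p}+e'^{\otimes p})$ to $G$. This change of measure gives
$$\mathbb P(z^\sigma,z^{\sigma'}\in\mathcal B)=e^{-Nu^2(1-R^p)+o(N)}\,\tilde{\mathbb P}(z^\sigma,z^{\sigma'}\in\mathcal B).$$
Under $\tilde{\mathbb P}$, each of the two vectors has identity covariance and a mean of the form $u\mathbf 1+a$, with $|a|^2\le Nu^2pR^{2p-2}$. When $a=0$, the probability of $\mathcal B$ is at most $e^{-N\kappa+o(N)}$. For $R\ne0$, Hölder's inequality then gives
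$$\tilde{\mathbb P}(z^\sigma\in\mathcal B)\le\exp\left[-\frac{N\kappa}{1+\rho}+\frac{|a|^2}{2\rho}+o(N)\right].$$

Gaussian hypercontractivity [20] bounds the joint probability by the product of the two marginals raised to the power $1/(1+\rho)$. For $\rho\ge1$ the same bound follows from the Cauchy–Schwarz inequality. Using $(1+\rho)^{-2}\ge1-2\rho$, we find
$$\mathbb P(z^\sigma,z^{\sigma'}\in\mathcal B)\le\exp N\big[-u^2-2\kappa+2u^2|R|^p+4\kappa p|R|^{p-2}+o_N(1)\big].$$
For $R=0$ this holds by independence.

The fraction of pairs with overlap $R$ is at most $e^{-NR^2/2}$. Hence $\mathbb E\mathcal N^2\le(\mathbb E\mathcal N)^2e^{N\eta+o(N)}$, and
$$\mathbb P(\mathcal N>0)\ge e^{-N\eta-o(N)}.$$
When $\mathcal N>0$, gauge invariance gives $Y[U]\ge N(\phi_N^{u,v}-\epsilon_N)$. Comparison with (1) proves the lemma.
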